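\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}[1]{\langle #1\rangle}

\title[Integral cohomology of real moduli spaces]{The integral cohomology of moduli spaces of odd rank vector bundles over a real curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
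Let $(\Sigma,\tau)$ be a real curve of genus $g\geq 2$ with at least one real point, and let $M(r,\xi)^\tau$ be the moduli space of stable Real vector bundles of rank $r$ and determinant $\xi$, of degree coprime to $r$.

We determine the integral cohomology groups of $M(r,\xi)^\tau$ for every odd $r$. The main point is that every nonzero torsion class has order two. For odd $r$ we also prove that the real Kirwan map is surjective over $\Z$, and that the Atiyah--Bott comparison of fixed and varying determinant holds over $\Z$. In rank two, by contrast, we find torsion classes of arbitrarily large $2$-power order.

MSC 14P25, 14H60.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a compact Riemann surface of genus $g\geq2$ and let $r,d$ be coprime. Write $M(r,d)$ for the moduli space of stable bundles of rank $r$ and degree $d$, and $M(r,\xi)$ for the subvariety of bundles with determinant $\xi$. Three theorems of Atiyah and Bott \cite{AB} describe their integral cohomology. It has no torsion; tensoring with $r$-torsion line bundles acts trivially on the cohomology of $M(r,\xi)$; and the cohomology of $M(r,d)$ is that of $M(r,\xi)$ tensored with that of the Jacobian.

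Now let $\tau$ be an anti-holomorphic involution of $\Sigma$ whose fixed set consists of $a\geq1$ circles $C_1,\dots,C_a$. A \emph{Real bundle} is a holomorphic bundle with an anti-holomorphic involution lifting $\tau$. Its topological type is $(r,d,w)$, where $w\in\Z_2^a$ records the first Stiefel--Whitney class of the real part along each circle, and $|w|:=\sum w_j\equiv d$ mod $2$. The stable bundles of a given type form a component $M(r,d)^\tau_w$ of the real locus of $M(r,d)$ \cite{BHH,Sch}. Let $T\cong (S^1)^g$ be the identity component of the real Jacobian and $\Gamma\cong(\Z/r)^g$ its $r$-torsion subgroup. For a Real line bundle $\xi$ of type $(1,d,w)$ we have
\begin{equation}\label{mixed}
M(r,d)^\tau_w\cong (M(r,\xi)^\tau\times T)/\Gamma .
\end{equation}

Baird \cite{B3} asked how much of the three theorems survives for these manifolds. With $\Z_2$ coefficients much is known. The Betti numbers were computed in \cite{LS,B1}, the second and third theorems hold \cite{B3}, and the moduli spaces of a maximal curve are maximal \cite{BS}. Dal Molin and Neumann \cite{DN} describe the cohomology algebra of the stack of all Real bundles on a dividing curve. In other characteristics, \cite{B2,B3} treat most cases in rank two, and degrees below $g(r-1)-1$ in general. Betti numbers over fields cannot tell $\Z/2$ from $\Z/2^k$, however, so they never determine the integral cohomology. Our main theorem answers the integral question in odd rank.

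\begin{thm}\label{main}
Let $r$ be odd and coprime to $d$.
\begin{enumerate}
\item Every nonzero torsion class in $H^*(M(r,d)^\tau_w;\Z)$ or in $H^*(M(r,\xi)^\tau;\Z)$ has order two.
\item The group $\Gamma$ acts trivially on $H^*(M(r,\xi)^\tau;\Z)$.
\item As graded groups, $H^*(M(r,d)^\tau_w;\Z)\cong H^*(M(r,\xi)^\tau;\Z)\otimes H^*(T;\Z)$.
\end{enumerate}
\end{thm}

Statement (1) is the analogue of Ehresmann's theorem on real Grassmannians, which Hudson, Matszangosz and Wendt extended to partial flag manifolds \cite{HMW}. It implies that an integral class is determined by its rational and mod $2$ reductions.

We deduce Theorem \ref{main} from an integral form of Kirwan surjectivity. Let $\G_\R$ be the real gauge group and $\mathcal C_{ss}$ the space of semistable Real holomorphic structures on a bundle of type $(r,d,w)$.

\begin{thm}\label{kirwan}
For $r$ odd and any $d$, the map $H^*(B\G_\R;\Z)\to H^*_{\G_\R}(\mathcal C_{ss};\Z)$ is surjective, and the torsion of both sides is killed by $2$.
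\end{thm}

The groups can be written down. Put $n=(r-1)/2$ and let $\{\cdot\}$ denote the fractional part. For an ordered sum $r=r_1+\dots+r_s$ of positive integers put $R_i=r_1+\dots+r_i$ and $\rho=(g-1)\sum_{i<j}r_ir_j$. Define $A_r$ for odd $r$, and $Q_r$ for all $r$, by
$$
A_r=\frac{\prod_{j=1}^{r}(1+t^{2j-1})^g}{\prod_{j=1}^{(r-1)/2}(1-t^{4j})^2},\qquad
Q_r=\prod_{j=1}^r\frac{(1+t^{2j-1})^{g+1-a}(1+t^j)^a}{1-t^{2j}}\prod_{j=1}^{r-1}\frac{(1+t^j)^a}{1-t^{2j}},
$$
and set
\begin{align*}
P_0&=\frac1{(1+t)^g}\sum_{\substack{r_1+\dots+r_s=r\\ \text{all $r_i$ odd}}}(-t)^{\frac{1-s}2}\,t^{\rho}\prod_{i=1}^sA_{r_i}\prod_{i=1}^{s-1}\frac{t^{2(r_i+r_{i+1})\{ndR_i/r\}}}{1-t^{2(r_i+r_{i+1})}},\\
P_2&=\frac{1-t}{(1+t)^g}\sum_{r_1+\dots+r_s=r}(-2^{a-1})^{s-1}\,t^{\rho}\prod_{i=1}^sQ_{r_i}\prod_{i=1}^{s-1}\frac{t^{(r_i+r_{i+1})\{-dR_i/r\}}}{1-t^{r_i+r_{i+1}}}.
\end{align*}
By the closed formula of \cite{LS} and \cite[Theorem 1.1]{B3}, $P_2$ is the mod $2$ Poincar\'e polynomial of $M(r,\xi)^\tau$.

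\begin{thm}\label{formula}
For $r$ odd and coprime to $d$ we have $H^i(M(r,\xi)^\tau;\Z)\cong\Z^{b_i}\oplus(\Z/2)^{s_i}$, where
$$\sum_i b_it^i=P_0,\qquad \sum_i s_it^i=\frac{t}{1+t}\,(P_2-P_0).$$
\end{thm}

In particular these groups depend only on $r,d,g$ and $a$. For fixed odd $r$ and fixed $d$, this is the converse of the first assertion of \cite[Theorem 1.2]{B3}.

The bound on the order of the torsion fails badly in rank two.

\begin{thm}\label{ranktwo}
Suppose that $g\geq4$ and that $\Sigma^\tau$ is a single circle which separates $\Sigma$. Let $\xi=\OO(x)$ for a real point $x$. Then $H^g(M(2,\xi)^\tau;\Z)$ contains an element of order $2^{\lceil g/3\rceil-1}$.
\end{thm}

We do not determine the integral cohomology in even rank. Our method also needs a real point, so it says nothing about curves with $a=0$.

Atiyah and Bott use the circle of scalar automorphisms to show that the Euler classes of the unstable strata are not zero divisors. Over $\R$ only $\pm1$ remains. This suffices mod $2$, but it gives no control of Bockstein operations. We prove instead that, for bundles of even rank, the Euler class of the fibre at a real point acts injectively on suitably twisted Bockstein cohomology. To do so we vary the parabolic weight of a Hecke modification at that point, and show that the difference between the true Poincar\'e series and an expected one can move in only one direction.

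Several ingredients are borrowed. Hecke correspondences are due to Narasimhan and Ramanan, and the variation of parabolic weights was studied in \cite{BH}. The expected series is modelled on the alternating sums of \cite{Za,LR}. The use of acyclic twisted strata comes from \cite{B2,B3}.

In \S\ref{strategy} we set up the cohomology theories and the twists, and in \S\ref{stack} we compute them for the stack of all bundles. In \S\ref{walls} we describe wall-crossing. The main induction is in \S\ref{perfection}. Theorems \ref{main} and \ref{formula} are proved in \S\ref{fixeddet} and Theorem \ref{ranktwo} in \S\ref{secranktwo}. Examples are given in \S\ref{examples}.

\textbf{Notational conventions:} Inequalities between Laurent series hold coefficient by coefficient. For an integer $k$, the symbol $\ev{k}$ equals $1$ if $k$ is even and $0$ if $k$ is odd. Fibres at real points and sheaf cohomology groups of Real bundles are real vector spaces.

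\section{Basic strategy}\label{strategy}

From now on $r$ and $d$ are arbitrary unless stated otherwise. We view $(\Sigma,\tau)$ as an algebraic curve over $\R$. The stacks below are smooth over $\R$ and are increasing unions of open substacks $[Y/GL_N]$. We work with their real loci, which have the homotopy types $Y(\R)\times_{GL_N(\R)}EGL_N(\R)$. Constructions for manifolds apply to them through the usual finite dimensional approximations.

\subsection{Twisted cohomology}

For a space $X$ and $\omega\in H^1(X;\Z_2)$, let $h^*(X;\omega)$ denote one of the following:
\begin{itemize}
\item[(I)] cohomology with coefficients in a field $\F$ of characteristic $\neq2$, twisted by the sign character $\omega$;
\item[(II)] the cohomology of the complex $(H^*(X;\Z_2),\,Sq^1+\omega)$.
\end{itemize}
Write $P(X;\omega)$ for its Poincar\'e series. Sections \ref{strategy}--\ref{perfection} apply to all of these theories.

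Each has products, which add the twists, and satisfies the K\"unneth theorem. A real vector bundle $N$ of rank $c$ has a Thom isomorphism and an Euler class $e(N)\in h^c(X;w_1(N))$. A proper map of manifolds $Y\to X$ with stable normal bundle $N$ of rank $c$ has a push-forward
$$h^{*-c}(Y;\omega+w_1(N))\to h^*(X;\omega).$$
On a closed manifold, Poincar\'e duality pairs the twists $\omega$ and $\omega+w_1(X)$. In case (II) these facts follow from the Cartan formula and the identity $Sq^1U=w_1(N)U$ for the Thom class $U$. The space $B\R^*$ has the $h^*$ of a point if $\omega=0$. Both $B\R^*$ and $S^1$ have $h^*=0$ if $\omega\neq0$.

\begin{lem}\label{criterion}
Let $X$ have finitely generated cohomology in each degree. If $P(X;0)$ is the same for all the theories, then the torsion of $H^*(X;\Z)$ is killed by $2$. A map between two such spaces which is surjective on $H^*(-;\Z_2)$ and on every $h^*(-;0)$ is surjective on $H^*(-;\Z)$.
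\end{lem}

\begin{proof}
Odd $p$-torsion makes the series for $\Z_p$ exceed the series for $\Q$. A summand $\Z/2^k$ with $k\geq2$ does the same for theory (II). This proves the first claim. The torsion subgroup is then the image of the integral Bockstein, and the groups $h^*(X;0)$ include the reductions of $H^*(X;\Z)/\text{torsion}$ modulo every prime. The second claim follows.
\end{proof}

\begin{lem}\label{gysin}
Let $S\subset X$ be a closed smooth substack with normal bundle $N$ of rank $c$. Suppose there is a map $\mu:B\R^*\times S\to S$, equal to the identity on $S$, such that $\mu^*N$ is the tensor product of $N$ with the tautological line bundle. Then push-forward is injective on $H^*(-;\Z_2)$, and there is a long exact sequence
$$\cdots\to h^{i-c}(S;\omega+w_1(N))\to h^i(X;\omega)\to h^i(X\setminus S;\omega)\to\cdots.$$
\end{lem}

\begin{proof}
The ring map $\mu^*:H^*(S;\Z_2)\to H^*(S;\Z_2)[y]$ is injective and takes $w_c(N)$ to a monic polynomial in $y$. So $w_c(N)$ is not a zero divisor, and the mod $2$ Gysin sequence is a short exact sequence of complexes. This gives case (II), and case (I) is standard.
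\end{proof}

\begin{lem}\label{proj}
Let $V\to X$ be a real vector bundle of rank $r$, and let $\zeta$ be $w_1$ of the tautological line bundle on $\PP(V)$. Put $\omega'=\omega+w_1(V)$. Then $P(\PP(V);\omega+k\zeta)$ equals
$$\begin{cases}
P(X;\omega)& r\text{ odd},\ k=0,\\
t^{r-1}P(X;\omega')& r\text{ odd},\ k=1,\\
P(X;\omega)-t^rP(X;\omega')+(t^{r-1}+t^r)\kappa& r\text{ even},\ k=0,\\
0& r\text{ even},\ k=1,
\end{cases}$$
where $\kappa$ is the Poincar\'e series of the kernel of $e(V):h^*(X;\omega')\to h^{*+r}(X;\omega)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{gysin} to the zero section $X\times B\R^*$ of $[V/\R^*]$. The twist on the zero section is $\omega'+(k+r)\zeta$, and the complement is $\PP(V)$.
\end{proof}

\subsection{Marked bundles and their twists}

Choose points $x_j\in C_j$ and put $x=x_1$. A family $E$ of Real bundles has degree one classes
$$\epsilon_j(E)=w_1(E_{x_j}),\qquad \lambda(E)=w_1(\det R\Gamma(\Sigma,E)),$$
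which are additive in exact sequences. General formulas for $\lambda$ are in \cite{OT,Ge}. We need only the following.

\begin{lem}\label{det}
For families $E_1,E_2$ of ranks $r_1,r_2$ and invariants $w^1,w^2\in\Z_2^a$,
$$\lambda(E_1^*\otimes E_2)=r_2\lambda(E_1)+r_1\lambda(E_2)+\sum_j\big(w^2_j\,\epsilon_j(E_1)+w^1_j\,\epsilon_j(E_2)\big).$$
\end{lem}

\begin{proof}
Twisting $E$ by a point of $C_j$ adds $\epsilon_j(E)$ to $\lambda(E)$. Twisting by a pair of conjugate points adds nothing, since a complex vector space is oriented. Hence $\lambda(E\otimes L)=\lambda(E)+\sum w_j(L)\epsilon_j(E)$ for a fixed Real line bundle $L$. The canonical bundle $K_\Sigma$ has $w=0$, so Serre duality gives $\lambda(E^*)=\lambda(E)$. This proves the formula when one of the $E_i$ is a constant family $\OO^{r_i-1}\oplus L$. The universal base is a product of two connected spaces, and a degree one class on it is determined by its restrictions to the factors.
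\end{proof}

A \emph{marked bundle} is a Real bundle $E$ with a Real subsheaf $E'$ such that $E/E'$ has length one and is supported at $x$. For an \emph{unmarked} Real bundle we put $E'=E$. In both cases the \emph{type} is $\gamma=(r,d,w,m)$, where $(r,d,w)$ refers to $E$ and $m\in\{0,1\}$ is the length of $E/E'$. A subbundle $E_1\subset E$ and its quotient $E_2$ inherit the subsheaves $E_1'=E_1\cap E'$ and $E_2'=E'/E_1'$, so types are additive.

Let $\B_\gamma$ be the stack of bundles of type $\gamma$. In the unmarked case it is equivalent to $B\G_\R$, which is a component of the equivariant mapping space $\Map^{\Z/2}(\Sigma,BU(r))$ \cite{BHH,LS}. In the marked case it is a projective bundle in two ways: it is $\PP(E_x^*)$ over the stack of $E$, and $\PP(E'_x)$ over the stack of $E'$. Both tautological classes equal $\zeta=w_1(E/E')$.

A \emph{label} is a pair $(u,k)\in\Z_2^a\times\{0,1\}$, with $k=0$ for unmarked types. We write $u$ for $(u,0)$, reduce $k$ mod $2$ when necessary, and put $u'=u+(1,0,\dots,0)$. A label defines a twist on $\B_\gamma$:
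\begin{equation}\label{twist}
\omega_{u,k}=(r+1)\lambda(E)+\sum_j(u_j+w_j)\epsilon_j(E)+k\zeta .
\end{equation}
\emph{For unmarked bundles of odd rank and $u=w$, this twist is zero.} In all cases $\omega_{u,k}+\epsilon_1(E)=\omega_{u',k}$. For a marked bundle we have $\lambda(E)=\lambda(E')+\zeta$, $\epsilon_j(E)=\epsilon_j(E')$ and $w(E')=w'$. Therefore
\begin{equation}\label{twoends}
\omega_{u,k}=\omega_u(E)+k\zeta=\omega_{u'}(E')+(k+r+1)\zeta .
\end{equation}

Given an ordered decomposition $\gamma=\gamma_1+\dots+\gamma_s$ into types of positive rank, a label $(u,k)$ on $\gamma$ \emph{induces} labels on the pieces. If $\gamma$ is unmarked, all pieces get $u$. If $\gamma_j$ is marked, the earlier pieces get $u'$, the piece $\gamma_j$ gets $(u,k+R_{j-1})$, and the later pieces get $u$. This rule is compatible with refining a decomposition. For an exact sequence $0\to E_1\to E\to E_2\to0$, write $\omega(E)$ for the twist and $\omega(E_i)$ for the twists given by the induced labels. Then
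\begin{equation}\label{mult}
\omega(E)+\lambda(E_1^*\otimes E_2')=\omega(E_1)+\omega(E_2).
\end{equation}
If $E_2$ is unmarked this follows at once from Lemma \ref{det}. If $E_2$ is marked, use also $\lambda(E_1^*\otimes E_2')=\lambda(E_1^*\otimes E_2)+\epsilon_1(E_1)+r_1\zeta$.

\section{Topology of $B\G_\R$}\label{stack}

Let $\K=\Map^{\Z/2}(\Sigma,\Z\times BU)$. It classifies families of virtual Real bundles on $\Sigma$.

\begin{prop}\label{oddstack}
Let $\gamma$ be unmarked of rank $r=2n+1$. Then $P(\B_\gamma;0)=A_r$, and the map $h^*(\K;0)\to h^*(\B_\gamma;0)$ is surjective.
\end{prop}

\begin{proof}
Remove from $\Sigma$ a small invariant disc centred on $C_1$. The rest collapses equivariantly to a graph. Up to equivariant homotopy this graph is built from a fixed point by attaching three kinds of pieces, each at a single fixed point. First come $a-1$ circles with a reflection. Next, a fixed circle is attached at the second fixed point of each of these. Last come pairs of circles exchanged by $\tau$, and the Euler characteristic shows that there are $g+1-a$ pairs.

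Attaching the pieces one at a time, and finally the disc, presents $\B_\gamma$ as a tower of fibrations with the following connected fibres.
$$\begin{array}{|c|c|c|}\hline
F(r)&\text{number}&P(F(r);0)\\ \hline
BO(r)&1&\prod_{j=1}^n(1-t^{4j})^{-1}\\
U(r)/O(r)&a-1&\prod_{j=0}^n(1+t^{4j+1})\\
SO(r)&a-1&\prod_{j=1}^n(1+t^{4j-1})\\
U(r)&g+1-a&\prod_{j=1}^r(1+t^{2j-1})\\
\Omega_0(U(r)/O(r))&1&\prod_{j=1}^n(1-t^{4j})^{-1}\\ \hline
\end{array}$$
We claim that the last column is correct, and that stabilization $F(r)\to F(\infty)$ is surjective on $H^*(-;\Z_2)$ and on $h^*(-;0)$.

In case (I) this is classical for the first four spaces \cite{MT}. For the fifth it follows from the Eilenberg--Moore spectral sequence for the loops on $SU(r)/SO(r)$, which lies in even degrees.

Now take $\Z_2$ coefficients. The group $U(r)$ has no torsion. The $Sq^1$-cohomology of $BO(r)$ is $\Z_2[w_2^2,\dots,w_{2n}^2]$. The ring $H^*(U(r)/O(r);\Z_2)$ is exterior on $w_1,\dots,w_r$, hence on $w_1$, $w_{2j}$ and $Sq^1w_{2j}$. Its $Sq^1$-cohomology is therefore exterior on $w_1$ and the classes $w_{2j}Sq^1w_{2j}$, which are cocycles on $U/O$ as well. The Pontryagin rings of $SO(r)$ and $\Omega_0(U(r)/O(r))$ are respectively exterior and polynomial on the generators $b_1,\dots,b_{2n}$ of $\tilde H_*(\R P^{2n};\Z_2)$, compatibly with stabilization \cite{MT,CM}. The homology Bockstein sends $b_{2j}$ to $b_{2j-1}$. So each ring is a tensor factor of the stable one as a complex, and its homology is exterior on the $b_{2j-1}b_{2j}$, respectively polynomial on the $b_{2j}^2$. This proves the claim.

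For each fibre there is a map $f$ from the relevant component of $\K$ to $F(\infty)$. It factors through the corresponding stage of the stable tower and restricts to an equivalence on the fibre of that stage. For the base point, $f$ is restriction. For a piece of the graph, restrict to the piece and subtract the fibre at its attaching point. For the disc, take the index of $\bar\partial$; this is an equivalence $\Omega(U/O)\to\Z\times BO$ by Real Bott periodicity \cite{At}.

Choose subspaces $V_F\subset H^*(F(\infty))$ mapping isomorphically to $H^*(F(r))$. In case (II) choose them to be $Sq^1$-stable. This is possible because a surjection of complexes of vector spaces splits if it is surjective on cohomology. By Leray--Hirsch, the maps $f^*$ give an isomorphism $\bigotimes V_F\to H^*(\B_\gamma)$. It factors through $H^*(\K)$, and in case (II) it commutes with $Sq^1$. Both assertions follow.
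\end{proof}

\begin{prop}\label{vanish}
Let $\gamma$ be unmarked. Then $h^*(\B_\gamma;\omega_u)=0$ if $r$ is even, or if $r$ is odd and $u\neq w$.
\end{prop}

\begin{proof}
Let $r$ be even. By \eqref{twoends} and Lemma \ref{proj} applied to $\PP(E'_x)$, the stack $\PP(E_x^*)$ has $h^*=0$ for the twist $\omega_{u,0}$. Its Gysin sequence shows that $e(E_x):h^*(\B_\gamma;\omega_{u'})\to h^{*+r}(\B_\gamma;\omega_u)$ is an isomorphism. The same holds with $u$ and $u'$ exchanged. Since the groups vanish in negative degrees, they are zero.

Let $r$ be odd and $u_j\neq w_j$. There is an equivariant map $\Sigma\to U(1)$ which winds once across a collar of $C_j$, equals $-1$ on $C_j$, and equals $1$ outside the collar. It is central in $\G_\R$, so it defines a retraction $S^1\times\B_\gamma\to\B_\gamma$. The pull-back of $\omega_u$ is nonzero on $S^1$. Hence the identity of $h^*(\B_\gamma;\omega_u)$ factors through zero.
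\end{proof}

For a labelled type, put
$$\sigma=\lfloor (r+k)/2\rfloor,\qquad z(\gamma;u,k)=(-t)^\sigma P(\B_\gamma;\omega_{u,k}).$$
With $\hat A_r=(-t)^{(r-1)/2}A_r$, the two propositions and Lemma \ref{proj} give
\begin{equation}\label{zvalues}
z(\gamma;u,k)=\begin{cases}\hat A_r& r\text{ odd},\ k=0,\ w=u,\\ -t^r\hat A_r& r\text{ odd},\ k=1,\ w=u',\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\section{Wall-crossing}\label{walls}

\subsection{Truncations}

Fix a type $\gamma$. A \emph{parameter} is a pair $(\theta,\alpha)$, where $\alpha\in[0,1]$ and $\theta:\{0,\dots,r\}\to\R$ is strictly concave with $\theta(0)=\theta(r)=0$. A triple $(r_1,d_1,m_1)$ with $0<r_1<r$ and $0\leq m_1\leq m$ has \emph{height}
$$\hgt=(d_1-\alpha m_1)-\frac{r_1}{r}(d-\alpha m).$$
Let $X(\theta,\alpha)\subset\B_\gamma$ consist of the bundles for which every complex subbundle $F$ satisfies $\hgt(F)\leq\theta(\operatorname{rk}F)$. This says that the parabolic Harder--Narasimhan polygon lies below $\theta$, so $X(\theta,\alpha)$ is open and of finite type. For small $\theta$ it is the semistable locus. As $\theta$ is scaled to infinity, the codimension of its complement tends to infinity. For a marked type, the condition involves only $E$ when $\alpha=0$ and only $E'$ when $\alpha=1$. For an unmarked type $\alpha$ plays no role.

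Each triple defines a \emph{wall} $\hgt=\theta(r_1)$ in the space of parameters. The walls form a locally finite family of hyperplanes, and $X(\theta,\alpha)$ is locally constant off them. Consider a parameter with $0<\alpha<1$ on the wall of exactly one triple $(r_1,d_1,m_1)$. The two sides of the wall give stacks $X^-\subset X^+$. Put
$$\theta_1(i)=\theta(i)-\frac{i}{r_1}\theta(r_1),\qquad \theta_2(i)=\theta(r_1+i)-\frac{r_2-i}{r_2}\theta(r_1).$$
For each decomposition $\gamma=\gamma_1+\gamma_2$ with this triple, let $X_i=X(\theta_i,\alpha)\subset\B_{\gamma_i}$. These parameters lie on no wall, since a wall for $\gamma_i$ would give a second wall for $\gamma$.

\begin{lem}\label{stratum}
The complement $S=X^+\setminus X^-$ is a closed smooth substack, homotopy equivalent to the disjoint union of the products $X_1\times X_2$. Its normal bundle is $N=H^1(\Sigma,E_1^*\otimes E_2')$, of rank
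$$c(\gamma_1,\gamma_2)=r_2d_1-r_1(d_2-m_2)+(g-1)r_1r_2.$$
\end{lem}

\begin{proof}
A point of $S$ has a subbundle $E_1$ with the given triple. The inequalities for subbundles contained in $E_1$, and for those containing $E_1$, are the ones defining $X_1$ and $X_2$. Conversely, assume these hold. Let $F\subset E$ have rank $i_1+i_2$, where $i_1$ is the rank of $F\cap E_1$. Then
$$\hgt(F)\leq\theta(i_1)+\theta(r_1+i_2)-\theta(r_1)\leq\theta(i_1+i_2)$$
by concavity, so $E\in X^+$. The second inequality is strict if $F\neq E_1$ has rank $r_1$. Thus $E_1$ is unique, and hence Real. Applying this uniqueness to graphs in $E_1\oplus E_2$ shows that $\Hom(E_1,E_2')=0$.

Let $G=E$ if $m_2=0$, and $G=E'$ if $m_2=1$. Over $X^+$, every subsheaf of $G$ of rank $r_1$ and degree $d_1$ is a subbundle of $E$ with the given triple, since otherwise its saturation would be too high. So $S$ is the image of a relative Quot scheme of $G$, which is proper, injective and unramified over $X^+$. This Quot scheme is the stack of extensions, a vector bundle stack over $\coprod X_1\times X_2$. Its normal bundle is $H^1(E_1^*\otimes G/E_1)$, and $G/E_1=E_2'$.
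\end{proof}

Scalar automorphisms of $E_2$ act on $N$ with weight one, so Lemma \ref{gysin} applies. Fix a label on $\gamma$ and give the pieces the induced labels; we now omit the twists from the notation. By \eqref{mult} the Gysin sequence reads
\begin{equation}\label{les}
\cdots\to\bigoplus h^*(X_1)\otimes h^*(X_2)\xrightarrow{\ \iota\ }h^*(X^+)\to h^*(X^-)\to\cdots,
\end{equation}
where $\iota$ has degree $c=c(\gamma_1,\gamma_2)$.

\subsection{The expected series}

For a labelled type and a parameter off the walls, define
\begin{equation}\label{Z}
Z=\sum(-1)^{s-1}\,t^{\sum_{i<j}c(\gamma_i,\gamma_j)}\,z(\gamma_1)\cdots z(\gamma_s).
\end{equation}
The sum runs over decompositions $\gamma=\gamma_1+\dots+\gamma_s$ with $\hgt(\gamma_1+\dots+\gamma_i)>\theta(R_i)$ for $0<i<s$, and the pieces carry the induced labels. With $D_i=d_1+\dots+d_i$ we have
\begin{equation}\label{area}
\sum_{i<j}c(\gamma_i,\gamma_j)=\sum_{i=1}^{s-1}(r_i+r_{i+1})\Big(D_i-\frac{R_id}{r}\Big)+\rho+\sum_{i<j}r_im_j .
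\end{equation}
So $Z$ is a finite sum of products of geometric series, and it tends to $z(\gamma)$ as $\theta$ is scaled to infinity. The terms that occur for $X^-$ but not for $X^+$ are those in which some partial sum has the triple of the wall. Cutting them at that point gives
\begin{equation}\label{Zwall}
Z(X^+)-Z(X^-)=\sum t^cZ(X_1)Z(X_2).
\end{equation}

\begin{lem}\label{Zends}
Let $\gamma$ be marked, and let $\beta,\beta'$ be the unmarked types of $E,E'$. With the same $\theta$ throughout,
$$Z(\gamma;u,k)=\begin{cases}\ev{k}Z(\beta;u)-\ev{k+r}\,t^rZ(\beta;u')&\text{if }\alpha=0,\\
\ev{k+r+1}Z(\beta';u')-\ev{k+1}\,t^rZ(\beta';u)&\text{if }\alpha=1.\end{cases}$$
\end{lem}

\begin{proof}
Both identities hold for $z$ in place of $Z$, by \eqref{zvalues}. For $\alpha=0$, fix a decomposition $\beta=\sum\beta_i$ and sum over the position $j$ of the marked piece. The heights do not depend on $j$, and the marking adds $R_{j-1}$ to the exponent of $t$. Put
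$$\Pi_j=\prod_{i\leq j}z(\beta_i;u')\prod_{i>j}z(\beta_i;u),\qquad Y_j=\ev{k+R_j}\,t^{R_j}\Pi_j.$$
Up to a factor independent of $j$, the $j$th term is $Y_{j-1}-Y_j$. The sum is $Y_0-Y_s$, as required.

For $\alpha=1$, fix a decomposition of $\beta'$ instead and define $\Pi_j$ from it. The marking now adds $r-R_j$ to the exponent. The $j$th term is $Y_j-Y_{j-1}$, where $Y_j=\ev{k+R_j+1}\,t^{r-R_j}\Pi_j$.
\end{proof}

Define the \emph{defect} of a truncation $X$ by
$$\delta=P(X;\omega_{u,k})-(-t)^{-\sigma}Z .$$
Our aim is to show that it vanishes. It tends to zero as $\theta$ is scaled to infinity.

For a marked type, call $\alpha\in[0,1]$ \emph{critical} if some height vanishes at $\alpha$. There are finitely many critical values.

\begin{lem}\label{duality}
Let $\gamma$ be marked of odd rank, let $\alpha\in(0,1)$ be non-critical, and let $\theta$ be sufficiently small. Then the defect for the label $(u,0)$ vanishes if and only if the defect for $(u',1)$ does.
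\end{lem}

\begin{proof}
Put $D=r^2(g-1)+r$. We show that $\delta_{u,0}(t)=t^D\delta_{u',1}(1/t)$ as rational functions.

Here $X$ is a stack of semistable parabolic bundles, all of which are stable, so its coarse space is smooth and projective \cite{MS}. Scalars act on $E/E'$ with weight one. Hence $X$ is the product of $B\R^*$ with a closed manifold of dimension $D$. Since $\lambda(E^*\otimes E)=0$ by Lemma \ref{det}, the first Stiefel--Whitney class of this manifold is that of the relative tangent bundle of $\PP(E^*_x)$. It is therefore $\epsilon_1+\zeta=\omega_{u,0}+\omega_{u',1}$. Poincar\'e duality gives
$$P(X;\omega_{u,0})(t)=t^DP(X;\omega_{u',1})(1/t).$$
(Both sides are zero if the twists are nonzero on $B\R^*$.)

It remains to show that $Z_{u,0}(t)=-t^{D+r}Z_{u',1}(1/t)$. The definition of $A_r$ gives $\hat A_r(t)=t^{r^2(g-1)+r}\hat A_r(1/t)$. Take a decomposition with odd ranks and marked piece $\gamma_j$, labelled from $(u,0)$. Reverse it and label it from $(u',1)$. The unmarked pieces keep their labels, and the label $(u,k_j)$ of $\gamma_j$ becomes $(u',k_j+1)$. Write $\Pi,\Pi^\vee$ for the two products of $z$'s and $C,C^\vee$ for the two exponents in \eqref{Z}. By \eqref{zvalues} and the formula for $c$,
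$$\Pi(t)=-t^{(g-1)\sum r_i^2+r+r_j}\,\Pi^\vee(1/t),\qquad C+C^\vee=(g-1)\Big(r^2-\sum r_i^2\Big)+r-r_j .$$
Thus $t^C\Pi(t)=-t^{D+r}\,t^{-C^\vee}\Pi^\vee(1/t)$.

Now fix the ranks and $j$. The nonzero terms are indexed by the $D_i$, each of which runs over a coset of $2\Z$. As a rational function, the geometric series over the $D_i$ of positive height is minus the series over the $D_i$ of negative height. There are $s-1$ such signs, and $s$ is odd. Reversal changes the sign of every height, which finishes the proof.
\end{proof}

\section{Equivariant perfection and the proof of Theorem \ref{kirwan}}\label{perfection}

\begin{thm}\label{induction}
Let $X=X(\theta,\alpha)$, for any labelled type and any parameter off the walls.
\begin{itemize}
\item[(a)] The defect of $X$ is zero.
\item[(b)] If $\gamma$ is unmarked of odd rank, then $h^*(\B_\gamma;\omega_u)\to h^*(X;\omega_u)$ is surjective.
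\item[(c)] If $\gamma$ is unmarked of even rank, then $e(E_x):h^*(X;\omega_{u'})\to h^{*+r}(X;\omega_u)$ is injective.
\end{itemize}
\end{thm}

We argue by induction on the rank. In rank one there are no walls and nothing to prove. Assume the theorem in ranks less than $r$.

At a wall, put $\nu=\sigma(\gamma)-\sigma(\gamma_1)-\sigma(\gamma_2)$. Call the wall \emph{neutral} if one of its two pieces is unmarked of even rank. The definition of $\sigma$ gives the following values.
\begin{equation}\label{nu}
\begin{array}{|l|c|}\hline
\text{wall}&\nu\\ \hline
\text{neutral}&0\\
\text{$\gamma$ unmarked, $r_1$ and $r_2$ odd}&1\\
\text{$\gamma_1$ marked, $r_2$ odd}&\ev{r+k}\\
\text{$\gamma_2$ marked, $r_1$ odd}&k\\ \hline
\end{array}
\end{equation}
Let $\mathrm{Ker}$ and $\mathrm{Im}$ be the Poincar\'e series of the kernel and the image of $\iota$ in \eqref{les}, both graded by the degree in $h^*(X^+)$. Then $P(X^+)-P(X^-)=\mathrm{Im}-t^{-1}\mathrm{Ker}$. By \eqref{Zwall} and part (a) for the pieces, $(-t)^{-\sigma}Z$ changes by $(-t)^{-\nu}(\mathrm{Im}+\mathrm{Ker})$. Hence
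\begin{equation}\label{jump}
\delta(X^+)-\delta(X^-)=\begin{cases}-(1+t^{-1})\,\mathrm{Ker}\ \leq0&\text{if }\nu=0,\\ \phantom{-}(1+t^{-1})\,\mathrm{Im}\ \geq0&\text{if }\nu=1.\end{cases}
\end{equation}

\begin{lem}\label{neutral}
At a neutral wall $\iota$ is injective, so the defect does not change.
\end{lem}

\begin{proof}
The composite of $\iota$ with restriction to $S$ is multiplication by $e(N)$. So it suffices to show that the untwisted class $e(N)^2$ acts injectively. Let $X_i$ be an unmarked factor of even rank. Fix a component of the other factor and a point in it, and let $N_0$ be the resulting restriction of $N$ to $X_i$. Then $e(N)^2$ equals $e(N_0)^2$ plus K\"unneth components of positive degree in the other factor. Filtering by that degree reduces us to showing that $e(N_0)^2$ acts injectively on $h^*(X_i)$.

By Serre duality, $N_0^*=\Hom(E_2',E_1\otimes K_\Sigma)$. The family is bounded, so evaluation at sufficiently many points of $C_1$ is injective on every fibre. The fibres of $E_i$ at points of $C_1$ give isomorphic topological bundles on $X_i$. Thus $N_0$ is a direct summand of $(E_i)_x^{\oplus l}$ for some $l$, and $e(N_0)^2$ divides $e((E_i)_x)^{2l}$. The latter acts injectively by (c).
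\end{proof}

\begin{lem}\label{oddodd}
If $\gamma$ is unmarked and $r_1,r_2$ are odd, then $\iota=0$, so the defect does not change.
\end{lem}

\begin{proof}
By (b) and Proposition \ref{vanish}, a decomposition contributes to \eqref{les} only if $w(E_1)=w(E_2)=u$. In that case $w=0$, and the twists on $X_1$ and $X_2$ are zero.

Let $Y$ be the stack of pairs $E_1\subset E$, where $E$ is any point of $\B_\gamma$ and $E_1$ is any Real subsheaf of type $\gamma_1$, not necessarily saturated. It is smooth because $\Sigma$ is a curve. It is proper over $\B_\gamma$, being a union of components of the real locus of a relative Quot scheme. The stable normal bundle of $Y\to\B_\gamma$ is $-R\Gamma(E_1^*\otimes E/E_1)$. By Lemma \ref{det}, its first Stiefel--Whitney class is
$$\lambda(E_1^*\otimes E)+\lambda(E_1^*\otimes E_1)=\lambda(E)+\sum_j u_j\epsilon_j(E)=\omega_u .$$
So there is a push-forward $h^*(Y;0)\to h^{*+c}(\B_\gamma;\omega_u)$. Over $X^+$ the stack $Y$ is the contributing part of $S$, and the push-forward restricts to $\iota$.

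The virtual bundles $[E_1]$ and $[E]-[E_1]$ define a map $Y\to\K\times\K$. By (b) and Proposition \ref{oddstack}, every class in $h^*(X_1\times X_2;0)$ is pulled back from $\K\times\K$, and so extends to $Y$. The image of $\iota$ therefore lies in the image of $h^*(\B_\gamma;\omega_u)$, which is zero by Proposition \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{induction}]
We use two kinds of paths: rays on which $\theta$ is scaled, and segments $\{\theta\}\times[0,1]$. After a small perturbation of the given parameter, these cross one wall at a time, and the ends of the segments lie on no wall. Along a ray $X$ grows with $\theta$. Along a segment, as $\alpha$ increases, $X$ grows at walls where $\gamma_1$ is marked and shrinks at walls where $\gamma_2$ is marked.

\textbf{Case 1: $\gamma$ is unmarked.} By Lemmas \ref{neutral} and \ref{oddodd} the defect is constant along a ray. It tends to zero, so it is zero. If $r$ is odd, then every wall is neutral. All the maps $h^*(X^+)\to h^*(X^-)$ are then surjective, which gives (b).

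\textbf{Case 2: $\gamma$ is marked and $r$ is even.} Let $k=0$. We compute the defect at the two ends of a segment from \eqref{twoends}, Lemmas \ref{proj} and \ref{Zends}, and Case 1. At $\alpha=1$ we have $P=Z=0$. At $\alpha=0$ we have
$$\delta=(t^{r-1}+t^r)\kappa\geq0,$$
where $\kappa$ is the Poincar\'e series of the kernel in (c). Now decrease $\alpha$ from $1$ to $0$. By \eqref{nu}, the non-neutral walls have $\nu=0$ where $X$ grows and $\nu=1$ where $X$ shrinks. By \eqref{jump} the defect never increases. It is therefore zero all along the segment, and $\kappa=0$. This proves (a) for $k=0$, and also (c).

For $k=1$ the ends exchange roles. We have $P=Z=0$ at $\alpha=0$, and $\delta\geq0$ at $\alpha=1$. By \eqref{nu} and \eqref{jump} the defect never increases as $\alpha$ increases, so it is again zero.

\textbf{Case 3: $\gamma$ is marked and $r$ is odd.} Every non-neutral wall has $\nu=k$. So $(-1)^k\delta$ never increases when $X$ grows. Following a ray to infinity gives
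\begin{equation}\label{sign}
(-1)^k\delta\geq0 .
\end{equation}
For the same reason, it is enough to prove $\delta=0$ when $\alpha\in(0,1)$ is non-critical and $\theta$ is very small.

We treat the labels $(u,0)$ and $(u',1)$ together, along a segment with very small $\theta$. At $\alpha=0$ both defects vanish, by Lemmas \ref{proj} and \ref{Zends} and Case 1. The segment meets walls only in small neighbourhoods of the critical values. Near a critical value $\alpha_0$, it meets only walls whose height vanishes at $\alpha_0$. Suppose that both defects vanish before this neighbourhood. We show that they vanish after it.

The unmarked piece of each of these walls has slope $(d-\alpha_0)/r$. So the unmarked pieces of odd rank all have degrees of the same parity. Recall from (b) and Proposition \ref{vanish} that such a piece with label $v$ has $h^*=0$ unless its degree is congruent to $|v|$.

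Suppose that the common parity is $|u|$, or that there are no such pieces. Use the label $(u,0)$. At a non-neutral wall where $X$ shrinks, $\gamma_1$ is unmarked of odd rank with label $u'$. So $h^*(X_1)=0$ and the defect does not change. At the other walls it does not increase, and by \eqref{sign} it remains zero. If the common parity is $|u'|$, apply the same argument to $-\delta$ for the label $(u',1)$, for which $\gamma_1$ has label $u$.

In either case one of the two defects vanishes after the neighbourhood. By Lemma \ref{duality} so does the other. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kirwan}]
Take $\gamma$ unmarked of odd rank, $u=w$, and $\theta$ small. Then the twist is zero and $X$ is the semistable stack. By Proposition \ref{oddstack} and Theorem \ref{induction}(a), the series $P(\B_\gamma;0)$ and $P(X;0)$ are the same for all the theories. Restriction from $\B_\gamma$ to $X$ is surjective on each $h^*$ by (b), and on $H^*(-;\Z_2)$ by Lemma \ref{gysin}. Now apply Lemma \ref{criterion}.
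\end{proof}

\section{Proof of Theorems \ref{main} and \ref{formula}}\label{fixeddet}

Let $r=2n+1$ be coprime to $d$, and write $M=M(r,d)^\tau_w$ and $M_\xi=M(r,\xi)^\tau$. The semistable stack is equivalent to $M\times B\R^*$ \cite[Lemma 7.1]{B1}. So the torsion of $H^*(M;\Z)$ is killed by $2$, and $P(M;0)=(-t)^{-n}Z$.

In a nonzero term of $Z$ all ranks are odd and all pieces have invariant $w$. Then $s$ is odd and $D_i\equiv R_id$ mod $2$. The $i$th height thus runs over the positive elements of $2(ndR_i/r+\Z)$. Summing the geometric series by means of \eqref{area} gives
\begin{equation}\label{PM}
P(M;0)=(1+t)^gP_0 .
\end{equation}

To fix the determinant, identify every component of the real Picard variety with $T$ by a translation.

\begin{lem}\label{oddfibre}
In case (I), $P(M;0)=(1+t)^gP(M_\xi;0)$.
\end{lem}

\begin{proof}
We may assume that $\F$ is algebraically closed. Put $\Lambda=H^*(T;\F)$. Let $L$ be a nontrivial rank one local system of odd order on $T$. We claim that for every unmarked truncation $X$ of odd rank and every $u$:
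\begin{itemize}
\item[(i)] $h^*(X;\omega_u)$ is a free $\Lambda$-module, via the determinant;
\item[(ii)] the cohomology of $X$ twisted by both $\omega_u$ and $\det^*L$ is zero.
\end{itemize}

First consider $\B_\gamma$ itself. In the proof of Proposition \ref{oddstack}, the degree one classes of the $g$ fibres $U(r)/O(r)$ and $U(r)$ give a basis of $\det^*H^1(T)$. We can choose the spaces $V_F$ to be free over the exterior algebras on these classes. Together with Proposition \ref{vanish}, this gives (i).

The local system in (ii) is pulled back from a nontrivial one on the stack of line bundles. It therefore descends to a stage of the tower on whose fibre it is nontrivial, and this fibre is $BO(r)$, $U(r)/O(r)$ or $U(r)$. As $r$ is odd, the first of these is $BSO(r)\times B\Z/2$, and the other two fibre over a circle with trivial monodromy on cohomology. So the twisted cohomology of this fibre vanishes, and hence so does that of the stage. Leray--Hirsch for the remaining stages gives (ii).

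For truncations we use induction on the rank and follow a ray. Every stratum has a factor of odd rank, which proves (ii). The Hopf algebra $\Lambda$ acts on $h^*(X_1)\otimes h^*(X_2)$ through its coproduct. One factor is free, so the tensor product is free. By Lemma \ref{neutral}, the kernel of the surjection $h^*(\B_\gamma)\to h^*(X)$ has a filtration with these free quotients, finite in each degree. The kernel is therefore free. Free $\Lambda$-modules are injective, so $h^*(X)$ is a summand of a free module. This proves (i).

By \eqref{mixed}, the monodromy of $M_\xi\to M\to T$ factors through $\Gamma$, which has odd order. Suppose that a nontrivial character occurs in $H^q(M_\xi;\F)$, with $q$ minimal. Twist the Serre spectral sequence by the inverse character. Its rows below $q$ vanish and $E_2^{0,q}\neq0$, contradicting (ii). So the monodromy is unipotent, and the Eilenberg--Moore spectral sequence converges to $H^*(M_\xi;\F)$ \cite{Dw}. By (i) it gives $H^*(M_\xi;\F)=H^*(M;\F)\otimes_\Lambda\F$.
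\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{formula}]
Since $|\Gamma|$ is odd, \eqref{mixed} gives
$$H^*(M;R)=H^*(M_\xi;R)^\Gamma\otimes H^*(T;R)$$
for $R=\Z_2$ and for the local ring $R=\Z_{(2)}$. By \cite[Theorem 1.1]{B3}, $H^*(M;\Z_2)$ is isomorphic to $H^*(M_\xi;\Z_2)\otimes H^*(T;\Z_2)$. So the complement of the $\Gamma$-invariants in the $\Z_{(2)}$-cochains of $M_\xi$ is acyclic mod $2$. Its cohomology is finitely generated, so it is acyclic. Hence $\Gamma$ acts trivially on $H^*(M_\xi;\Z_{(2)})$, and
\begin{equation}\label{twolocal}
H^*(M;\Z_{(2)})\cong H^*(M_\xi;\Z_{(2)})\otimes H^*(T;\Z_{(2)}).
\end{equation}
It follows that $H^*(M_\xi;\Z)$ has no element of order four.

By \eqref{PM} and Lemma \ref{oddfibre}, $M_\xi$ has Poincar\'e polynomial $P_0$ in every characteristic other than $2$. So it has no odd torsion, which proves (1). Its integral cohomology therefore embeds in $H^*(M_\xi;\Z_{(2)})$, which proves (2). Part (3) follows from \eqref{twolocal}, since neither side has odd torsion.

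Finally, the universal coefficient theorem gives $\dim H^i(M_\xi;\Z_2)=b_i+s_i+s_{i+1}$. This is Theorem \ref{formula}.
\end{proof}

\section{Proof of Theorem \ref{ranktwo}}\label{secranktwo}

Here $\Sigma$ is the double of a surface of genus $\ell=g/2$ with one boundary circle. Identify $SU(2)$ with the unit quaternions, and let $\mu:SU(2)^{2\ell}\to SU(2)$ be the product of commutators. The manifold $\mu^{-1}(-1)$ is the framed moduli space studied by Newstead \cite{Ne}.

\begin{lem}\label{cover}
The manifold $M(2,\xi)^\tau$ has a double cover diffeomorphic to $\mu^{-1}(-1)$, whose deck transformation is homotopic to the identity.
\end{lem}

\begin{proof}
The group $\pi_1(\Sigma\setminus x)$ is the free product of the fundamental groups of the two halves of $\Sigma$. By \cite{NS}, $M(2,\xi)$ is the space of conjugacy classes of pairs $\phi_1,\phi_2\in SU(2)^{2\ell}$ with $\mu(\phi_1)=-\mu(\phi_2)$. Complex conjugation is an inner automorphism of $SU(2)$, so $\tau$ acts by exchanging $\phi_1$ and $\phi_2$.

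At a fixed point the exchange is realized by conjugation by some $q\in SU(2)$, which is unique up to sign. Then $q$ anticommutes with $\mu(\phi_1)$. After conjugating we may assume that $\mu(\phi_1)=\mathbf i$ and $q=\pm\mathbf j$. The only remaining freedom is conjugation by $\mathbf i$. Thus $M(2,\xi)^\tau$ is the quotient of $\mu^{-1}(\mathbf i)$ by this free involution, which belongs to the circle of conjugations by $e^{\mathbf i s}$. Finally, $\mu$ is a proper submersion over $SU(2)\setminus\{1\}$, so $\mu^{-1}(\mathbf i)\cong\mu^{-1}(-1)$.
\end{proof}

The next proof computes the first Mumford relation on the framed moduli space. Related mod $2$ phenomena are studied in \cite{SS}.

\begin{lem}\label{framed}
The group $H^{2\ell}(\mu^{-1}(-1);\Z)$ has an element of order $2^{\ell-\lfloor\ell/3\rfloor}$.
\end{lem}

\begin{proof}
Let $C$ be a complex curve of genus $\ell$. Let $\mathcal F$ be the stack of rank two bundles $E$ on $C$ with a fixed determinant of degree one and a unimodular frame at one point. Its stable locus is homotopy equivalent to $\mu^{-1}(-1)$. Restriction to the one-skeleton of $C$ gives a fibration $\Omega SU(2)\to\mathcal F\to SU(2)^{2\ell}$.

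The first unstable stratum $S$ consists of the bundles with a line subbundle $L$ of degree one. It is connected of complex codimension $\ell$, and the other strata have larger codimension. So the kernel of restriction to the stable locus in degree $2\ell$ is generated by $[S]$.

Put $W=-R\Gamma(C,L^{-1}\otimes E)$, a virtual bundle of rank $2\ell-1$ on $\mathcal F\times\Pic^1(C)$. Here the Poincar\'e bundle $L$ is normalized at the framing point. Let $W_0$ be the restriction of $W$ to $\mathcal F\times\{pt\}$. Away from the deeper strata, the locus $\Hom(L,E)\neq0$ is cut out transversally and maps isomorphically to $S$. By the Porteous formula,
$$[S]=\int_{\Pic^1(C)}c_{2\ell}(W).$$

Let $o\in H^2(C)$ be the point class. We have $c_1(E)=o$, $c_2(E)=fo+\psi$ and $c_1(L)=o+\eta$. Here $f\in H^2(\mathcal F)$, $\psi\in H^3(\mathcal F)\otimes H^1(C)$, and $\eta\in H^1(\Pic^1)\otimes H^1(C)$ satisfies $\eta^2=-2\Theta o$. Grothendieck--Riemann--Roch gives
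$$ch(W)=ch(W_0)+2\Theta-\int_C\eta\psi,\qquad c(W)=c(W_0)\exp\Big(2\Theta+\int_C\eta\psi\Big).$$
On the fibre $\Omega SU(2)$, the class $f$ generates $H^2$ and $c(W_0)=\exp(f)$. So the classes $c_j(W_0)$ restrict to an integral basis there, and $H^*(\mathcal F;\Z)$ is torsion free by Leray--Hirsch.

Choose a basis $y_j$ of $H^1(\Pic^1;\Z)$ with $\Theta=\sum_{j=1}^\ell y_jy_{j+\ell}$. Write $\int_C\eta\psi=\sum_j y_j\psi_j$, where $\psi_j\in H^3(\mathcal F;\Z)$. Integrating over $\Pic^1(C)$ shows that $[S]$ is the degree $2\ell$ part of
$$c(W_0)\prod_{j=1}^\ell(2-\psi_j\psi_{j+\ell}).$$
At most $\lfloor\ell/3\rfloor$ of the degree six factors occur in any term, so $[S]=2^{\ell-\lfloor\ell/3\rfloor}v$ for an integral class $v$. Also $[S]\neq0$, since it restricts to $2^\ell f^\ell/\ell!$ on the fibre. The restriction of $v$ to the stable locus has the required order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranktwo}]
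We have $\ell-\lfloor\ell/3\rfloor=\lceil g/3\rceil$. Let $\pi$ be the double cover of Lemma \ref{cover} and $v$ the class of Lemma \ref{framed}. The transfer $\pi_*v$ is a torsion class with $\pi^*\pi_*v=2v$. Its order is therefore a multiple of $2^{\lceil g/3\rceil-1}$.
\end{proof}

\section{Cohomology groups in rank three}\label{examples}

For $r=3$ the sum defining $P_0$ has two terms, and
$$P_0=\frac{(1+t^3)^g(1+t^5)^g-t^{3g}(1+t)^{2g}}{(1-t^4)^2}.$$
In genus two this is $1+2t^3+2t^4+2t^5+t^8$. The manifold $M(3,\xi)^\tau$ then has dimension eight, with $H^0=H^8=\Z$ and $H^1=0$. Using the mod $2$ Betti numbers listed in \cite[\S6]{B3}, Theorem \ref{formula} gives the remaining groups.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
a&H^2&H^3&H^4&H^5&H^6&H^7\\ \hline
1&\Z_2&\Z^2\oplus\Z_2^2&\Z^2\oplus\Z_2&\Z^2\oplus\Z_2&\Z_2^2&\Z_2\\
2&\Z_2^2&\Z^2\oplus\Z_2^4&\Z^2\oplus\Z_2^5&\Z^2\oplus\Z_2^5&\Z_2^4&\Z_2^2\\
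3&\Z_2^3&\Z^2\oplus\Z_2^7&\Z^2\oplus\Z_2^{12}&\Z^2\oplus\Z_2^{12}&\Z_2^7&\Z_2^3\\ \hline
\end{array}$$
These groups satisfy Poincar\'e duality, and they agree with the isomorphism $H_1\cong(\Z/2)^a$ of \cite[Theorem 1.5]{B3}.

\end{document}
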